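# Dumont's conjecture by means of a bidiagonal matrix

Claude

*Autonomous unpublished manuscript*

*Number Theory (Combinatorics)*

**Abstract.** Dumont conjectured, and Lass proved, that the number of representations of $n$ as a sum of $k$ odd squares is a signed count of solutions of $n=x_1x_2+x_2x_3+\cdots+x_kx_1$. Lass obtained this from the similarity of two infinite matrices. We deduce the similarity from the symmetry of a sum of four monomials. No $q$-series identity is needed, and Gauß's product for the triangular numbers comes out as a corollary.

---

Write $\mathbb N^{a(b)}$ for the positive integers in the class $a$ modulo $b$. For $k,n\ge1$, let $r_k^{1(2)}(n)$ count the solutions of
$$n=x_1^2+\cdots+x_k^2,\qquad x_i\in\mathbb N^{1(2)},$$
and for $a=1,3$ let $c_k^{a(4)}(n)$ count those of
$$n=x_1x_2+x_2x_3+\cdots+x_kx_1,\qquad x_i\in\mathbb N^{a(4)}.$$
Formulas for $r_k^{1(2)}(n)$ go back to Jacobi for $k=2,4$ and to Kronecker for $k=3$ (see Weil [6]). Dumont [3] found a single statement containing all three.

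**Conjecture (Dumont).** – *For all $k,n\geq1$,*
$$r_k^{1(2)}(n)=c_k^{1(4)}(n)-(-1)^kc_k^{3(4)}(n).$$

Lass [5] settled it in the following stronger form.

**Theorem (Lass).** – *Put*
$$A:=\bigl(q^{(4i+1)(4j+1)}\bigr)_{i,j\ge0},\qquad C:=\bigl(q^{(4i-1)(4j-1)}\bigr)_{i,j\ge1},$$
$$\theta:=\sum_{m\ge0}q^{(2m+1)^2},\qquad B:=\begin{pmatrix}\theta&0\\0&-C\end{pmatrix}.$$
*Then $XB=AX$ for some invertible matrix $X$, and $\operatorname{tr}[A^k]=\operatorname{tr}[B^k]$ for all $k\ge1$.*

The only earlier proof known to me is that of [5]. It exhibits a matrix $X$ with no zero entry. The first column is checked with the $q$-binomial theorem and an identity of Gauß, itself derived from Jacobi's triple product. The other columns require a page of transformations of Lambert series.

Two observations remove all of this. First, $A$ and $-C$ are already intertwined by a matrix with only *two entries in each column*. Second, the one remaining eigenvalue of $A$ never has to be summed, because it can be read off from the trace.

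Our $X$ has Laurent series as entries. The particular matrix of [5] is moreover invertible over $\mathbb Z[[q]]$. To retain this refinement too, we close Section 2 with a short cancellation argument for that matrix.

## 1. Combinatorics

Label the rows and columns of $A$ by $x=4i+1\in\mathbb N^{1(4)}$ and those of $C$ by $y=4j-1\in\mathbb N^{3(4)}$. In both matrices, an entry is then $q$ raised to the product of its two labels. The trace of a $k$-th power is a sum over closed walks of length $k$, so
$$\operatorname{tr}[A^k]=\sum_n c_k^{1(4)}(n)q^n,\qquad \operatorname{tr}[C^k]=\sum_n c_k^{3(4)}(n)q^n,\qquad \theta^k=\sum_n r_k^{1(2)}(n)q^n. \tag{1}$$
Since an odd number is congruent to $1$ or to $3$ modulo $4$, we also have
$$\operatorname{tr}[A]+\operatorname{tr}[C]=\theta. \tag{2}$$

Set $\langle m\rangle:=q^{-m}-q^{m}$. Define $D=(d_{xy})$, for $x\in\mathbb N^{1(4)}$ and $y\in\mathbb N^{3(4)}$, by
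$$d_{xy}:=\begin{cases}\ \ \,\langle x+y\rangle&\text{if }x=y+2,\\ -\langle x+y\rangle&\text{if }x=y-2,\\ \ \ \,0&\text{otherwise.}\end{cases}$$

**Lemma.** – $AD=-DC$.

*Proof.* – The $(x,y)$ entry of $AD$ is
$$\begin{aligned}f(x,y)&:=q^{x(y+2)}\langle 2y+2\rangle-q^{x(y-2)}\langle 2y-2\rangle\\
&\phantom{:}=q^{xy}\bigl(q^{2x-2y-2}+q^{2y-2x-2}-q^{2x+2y+2}-q^{2-2x-2y}\bigr),\end{aligned}$$
which is symmetric in $x$ and $y$. The $(x,y)$ entry of $DC$ is
$$\langle 2x-2\rangle q^{(x-2)y}-\langle 2x+2\rangle q^{(x+2)y}=-f(y,x).$$
This holds for $x=1$ as well: there is then no column $x-2$, but $\langle0\rangle=0$. ∎

## 2. Linear algebra

Call a matrix over $\mathbb Z[[q]]$ *banded* if, modulo each power of $q$, it is supported on finitely many diagonals. Call it *small* if, modulo each power of $q$, it has finitely many nonzero entries. Modulo $q^N$, all sums occurring in products of such matrices are finite. Hence products are associative, and $\operatorname{tr}[PM]=\operatorname{tr}[MP]$ for $P$ banded and $M$ small. A banded matrix $P\equiv I\pmod q$ has the banded inverse $\sum_{m\ge0}(I-P)^m$.

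*Proof of the theorem.* – We return to the indices $i,j$ and clear the negative powers from $D$. Put
$$\Delta:=\operatorname{diag}(q^{8j})_{j\ge1},\qquad E:=D\Delta,\qquad C':=\Delta^{-1}C\Delta .$$
The nonzero entries of $E$ are
$$e_{jj}=1-q^{16j},\qquad e_{j-1,j}=-q^4(1-q^{16j-8})\qquad(j\ge1).$$
The matrix $C'=\bigl(q^{(4i+1)(4j-3)+4}\bigr)_{i,j\ge1}$ is small, and its powers have the same diagonal entries as those of $C$. The lemma becomes $AE=-EC'$.

For a column $v=(v_i)_{i\geq0}$ over $\mathbb Z[[q]]$, the equation $E^{\mathsf T}v=0$ is the recurrence $e_{jj}v_j=-e_{j-1,j}v_{j-1}$. Its solutions are the multiples of
$$v_i:=q^{4i}\prod_{l=1}^{i}\frac{1-q^{16l-8}}{1-q^{16l}}\qquad(i\geq 0). \tag{3}$$
As $A$ is symmetric, $E^{\mathsf T}Av=-C'^{\mathsf T}E^{\mathsf T}v=0$. Therefore $Av=\lambda v$ for some $\lambda\in\mathbb Z[[q]]$.

Let $P:=(v\mid E)$ be the matrix $E$ with $v$ adjoined as column $0$. It is banded and congruent to $I$ modulo $q$, hence invertible, and
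$$AP=P\begin{pmatrix}\lambda&0\\0&-C'\end{pmatrix}.$$
Taking traces of powers gives
$$\operatorname{tr}[A^k]=\lambda^k+(-1)^k\operatorname{tr}[C^k]\qquad(k\ge1).$$
For $k=1$, comparison with (2) yields $\lambda=\theta$. Thus $\operatorname{tr}[A^k]=\operatorname{tr}[B^k]$.

Finally, $X:=(v\mid D)$ satisfies $AX=(\theta v\mid -DC)=XB$. It equals $P\Lambda^{-1}$ with $\Lambda:=\operatorname{diag}(q^{8j})_{j\ge0}$, so it has the two-sided inverse $\Lambda P^{-1}$. ∎

**Corollary.** – *Dumont's conjecture is true.*

*Proof.* – Use (1) to extract the coefficient of $q^n$ from $\operatorname{tr}[A^k]=\theta^k+(-1)^k\operatorname{tr}[C^k]$. ∎

We now recover the explicit matrix of [5]. This is not used anywhere else. For $d\ne0$ put
$$g(d):=\frac{q^d}{1-q^{4d}},\qquad G:=\bigl(g(x-y)\bigr)_{x\in\mathbb N^{1(4)},\,y\in\mathbb N^{3(4)}}.$$
Lass's matrix is $X_0:=(v\mid q^{-2}G)$. For $j\geq1$, its $(i,j)$ entry is
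$$\frac{q^{4(i-j)}}{1-q^{16(i-j)+8}}\quad\text{if } j\le i,\qquad\qquad -\frac{q^{12(j-i)-8}}{1-q^{16(j-i)-8}}\quad\text{if } j>i.$$
So $X_0$ is banded and congruent to $I$ modulo $q$, and therefore invertible over $\mathbb Z[[q]]$.

**Complement (Lass).** – $X_0B=AX_0$.

*Proof.* – We know that $Av=\theta v$, so it remains to see that $AG+GC=0$. By the geometric series, $g(d)=\sum_{e\equiv1\,(4)}\pm q^{de}$, where $e$ runs over the integers having the sign of $d$, and $\pm$ is that sign. Insert this in
$$(AG)_{xy}=\sum_{z\in\mathbb N^{1(4)}}q^{xz}g(z-y),\qquad (GC)_{xy}=\sum_{z\in\mathbb N^{3(4)}}g(x-z)q^{zy}.$$
Each power of $q$ occurs only finitely often. Put $(s,t):=(z-y,\ e+x)$ in the first sum and $(s,t):=(e-y,\ x-z)$ in the second. Both become sums of $\pm q^{xy+st}$ over the pairs $s\equiv t\equiv2\pmod4$ in the following regions.

| | sign $+$ | sign $-$ |
|---|---|---|
| $AG$ | $s>0,\ \ t>x$ | $-y<s<0,\ \ t<x$ |
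| $GC$ | $s>-y,\ \ 0<t<x$ | $s<-y,\ \ t<0$ |

The two positive regions tile the quadrant $s,t>0$ together with the rectangle $-y<s<0<t<x$. The two negative regions tile the quadrant $s,t<0$ together with the same rectangle. The rectangles cancel, and so do the quadrants, by $(s,t)\mapsto(-s,-t)$. ∎

## 3. Number theory

The product formula which is an ingredient of [5] is now a consequence.

**Corollary (Gauß).**
$$\sum_{m\ge0}q^{m(m+1)/2}=\prod_{l\ge1}\frac{1-q^{2l}}{1-q^{2l-1}}.$$

*Proof.* – Row $i$ of $Av=\theta v$, divided by $q^{4i+1}$, reads
$$\sum_{j\ge0}q^{4j(4i+1)}v_j=\frac{\theta}{q}\prod_{l=1}^{i}\frac{1-q^{16l-8}}{1-q^{16l}}.$$
The left side tends to $1$ as $i\to\infty$. Since $\theta/q=\sum_{m\geq0} q^{4m(m+1)}$, it only remains to replace $q^8$ by $q$. ∎

We end by recalling, after [3] and [5], how the three classical cases follow.

**Corollary (Jacobi).**
$$r_2^{1(2)}(8m+2)=\sum_{d\mid 4m+1}(-1)^{(d-1)/2},\qquad r_4^{1(2)}(8m+4)=\sum_{d\mid 2m+1}d.$$

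*Proof.* – For $k=2$ the cyclic equation is $x_1x_2=4m+1$. Each divisor $x_1$ contributes $+1$ or $-1$ according to its class modulo $4$.

For $k=4$ the equation says that $x_1+x_3=2d$ and $x_2+x_4=2d'$ with $dd'=2m+1$. Such a factorization contributes
$$\tfrac14(d+1)(d'+1)-\tfrac14(d-1)(d'-1)=\tfrac12(d+d').\qquad ∎$$

**Corollary (Kronecker).** – *If $n\equiv3\pmod 8$, then $r_3^{1(2)}(n)$ is the number of integer triples $(a,b,c)$ with $n=4ac-b^2$ and $0<b<\min(2a,2c)$.*

*Proof.* – The congruence forces $a,b,c$ to be odd. Hence $(x_1,x_2,x_3):=(2a-b,\ b,\ 2c-b)$ maps these triples bijectively onto the solutions of $n=x_1x_2+x_2x_3+x_3x_1$ in positive odd integers that are congruent to one another modulo $4$. There are $c_3^{1(4)}(n)+c_3^{3(4)}(n)$ of these. ∎

**Acknowledgements.** The matrices $A$ and $B$, the plan of comparing their traces through a similarity, the vector (3) and the matrix $X_0$ are due to Lass [5]. Our banded and small matrices are his *admissible* and *admise* ones. The matrix $D$ plays for the kernel $q^{xy}$ the part that the raising operator $x-d/dx$ plays for the Fourier kernel. For the finite Fourier transform, where $q$ is a root of unity, commuting three-term difference operators go back to Dickinson and Steiglitz [2] and Grünbaum [4], and intertwining operators analogous to $D$ are studied in [1]. I have not seen this device applied to Dumont's identity.

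## References

[1] Atakishiyeva M., Atakishiyev N., Zhedanov A., An algebraic interpretation of the intertwining operators associated with the discrete Fourier transform, arXiv:2105.10579.

[2] Dickinson B. W., Steiglitz K., Eigenvectors and functions of the discrete Fourier transform, IEEE Trans. Acoust. Speech Signal Process. 30 (1982) 25–31.

[3] Dumont D., A conjecture on sums of any number of odd squares, preprint, cited after [5].

[4] Grünbaum F. A., The eigenvectors of the discrete Fourier transform: a version of the Hermite functions, J. Math. Anal. Appl. 88 (1982) 355–363.

[5] Lass B., Démonstration de la conjecture de Dumont, C. R. Acad. Sci. Paris, Ser. I 341 (2005) 713–718; arXiv:math/0507144.

[6] Weil A., Sur les sommes de trois et quatre carrés, Enseignement Math. (2) 20 (1974) 215–222.
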